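\documentclass[11pt,twoside]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The critical damping strength for smooth solutions of the 3-D compressible Euler equations with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study small perturbations of a state at rest for the system
\[
\p_t\rho+\dv(\rho u)=0,\qquad
\p_t(\rho u)+\dv(\rho u\otimes u+p\,\mathrm I_3)=-\frac{\mu}{1+t}\,\rho u,\qquad x\in\R^3 .
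\]
Global existence was known for all $\mu>0$ if the data are curl-free and compactly supported, and for $\mu>2$ in general. We show that the threshold for general data is $\mu=1$. For $\mu>1$, all data that are small in $H^4$ give global solutions, and smooth data give solutions with all derivatives bounded. This statement is false for every $\mu\le1$. For $\mu<1$, data that are arbitrarily small in any Sobolev norm can blow up in finite time, and there are fixed rotational profiles in $C_0^\infty$ for which no amplitude gives a global solution with bounded derivatives.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem for the compressible Euler equations with time-dependent damping,
\begin{equation}\label{euler}
\left\{\enspace
\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u+p\,\mathrm I_3)=-\frac{\mu}{(1+t)^\lambda}\,\rho u,\\
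&\rho(0,x)=\bar\rho+\ve\rho_0(x),\quad u(0,x)=\ve u_0(x).
\end{aligned}\right.
\end{equation}
Here $x\in\R^3$, $p=A\rho^\gamma$ with $A>0$ and $\gamma>1$, the numbers $\bar\rho,\mu,\ve$ are positive, $\lambda\ge0$, and $\rho(0,\cdot)>0$.

Without damping, small smooth solutions can break down \cite{Sid}. With constant damping they are global \cite{STW}. Hou, Witt and Yin \cite{HWY} found that the borderline is $\lambda=1$. Their main theorem states that if $0\le\lambda\le1$, $\rho_0,u_0\in C_0^\infty$ and $\curl u_0\equiv0$, then for small $\ve$ the solution is global and bounded with all its derivatives. They also obtained blowup for $\lambda>1$.

For $\lambda<1$, Hou and Yin \cite{HY} removed the condition $\curl u_0\equiv0$; see also \cite{Pan2,JM}. They asked whether it can be removed for $\lambda=1$. The best result in this direction that we know of is due to Crin-Barat, Pan, Shou and Zhu \cite{CPSZ}. They proved global existence for $\lambda=1$, $\mu>2$, and data that are small in $\dot B^{3/2}_{2,1}\cap\dot B^{5/2}_{2,1}$; see \cite{CSZ} for general systems. The value $\mu=2$ is the true threshold in one dimension \cite{Pan1}. In three dimensions the range $0<\mu\le2$ remained open.

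From now on $\lambda=1$. Our first result needs neither a condition on the curl nor compact support.

\begin{theorem}[Global existence for $\mu>1$]\label{thm1}
Let $\mu>1$. There is $\ve_0>0$ such that, if $\ve\|(\rho_0,u_0)\|_{H^4}\le\ve_0$, then \eqref{euler} has a unique global solution with $(\rho-\bar\rho,u)\in C([0,\infty);H^4)$. It satisfies $\rho\ge\bar\rho/2$ and
\[
\int_0^\infty\|(\rho-\bar\rho,u)\|_{W^{1,\infty}}\,dt
+\sup_{t\ge0}\,(1+t)^\mu\|\curl u\|_{L^2\cap L^\infty}\le C\ve\|(\rho_0,u_0)\|_{H^4}.
\]
Moreover, $\sup_{t\ge0}\|(\rho-\bar\rho,u)\|_{H^j}\le C_j\ve\|(\rho_0,u_0)\|_{H^j}$ for every integer $j\ge4$. In particular, for data in $H^\infty=\bigcap_jH^j$ the solution is smooth and all its derivatives are bounded.
\end{theorem}

The next three theorems show that the range $\mu>1$ cannot be enlarged. In the first of them the supports of the data grow, so there is no conflict with \cite{HWY}.

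\begin{theorem}[Blowup for $\mu<1$]\label{thm2}
Let $0<\mu<1$. There is a sequence of initial perturbations in $C_0^\infty(\R^3)$ which tends to zero in every $H^s$ and for which all the solutions of \eqref{euler} have finite lifespan.
\end{theorem}

We turn to a fixed profile $(\rho_0,u_0)\in C_0^\infty$, which is the setting of \cite{HWY,HY}. Let $(r,\vartheta,z)$, $z=x_3$, be cylindrical coordinates. A flow is axisymmetric without swirl if $u=u_re_r+u_ze_3$ and $\rho,u_r,u_z$ do not depend on $\vartheta$. Then $\curl u=\omega_\vartheta e_\vartheta$ with $\omega_\vartheta=\p_zu_r-\p_ru_z$.

\begin{theorem}[Rotational data for $\mu<1$]\label{thm3}
Let $0<\mu<1$. There is an integer $k=k(\mu)$ with the following property. Let $(\rho_0,u_0)\in C_0^\infty$ be axisymmetric without swirl and symmetric under reflection in the plane $z=0$. Suppose that initially $z\omega_\vartheta\le0$ and $\omega_\vartheta\not\equiv0$. Then, for every $\ve>0$, either the solution has finite lifespan or $\sup_{t\ge0}\|(\rho-\bar\rho,u)\|_{C^k}=\infty$.
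\end{theorem}

\begin{theorem}[Rotational data for $\mu=1$]\label{thm4}
Let $\mu=1$ and $\rho_0=0$. There are $u_0\in C_0^\infty$ and an integer $k$ such that the following holds for every $B>0$ and $0<\ve\le\ve(B)$. If the solution is global and $\sup_{t\ge0}\|(\rho-\bar\rho,u)\|_{C^k}\le B$, then $\sup_{t\ge0}\|(\rho-\bar\rho,u)\|_{C^j}=\infty$ for some $j>k$.
\end{theorem}

\begin{corollary}\label{cor}
For $\lambda=1$ and $\mu>0$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\mu>1$.
\item[(ii)] For every $(\rho_0,u_0)\in C_0^\infty$ there is $\ve_0>0$ such that the solutions with $0<\ve\le\ve_0$ are global, and each of their derivatives is bounded uniformly in $t$, $x$ and $\ve$.
\item[(iii)] There are $s$ and $\ve_0>0$ such that every initial perturbation in $H^\infty$ with $H^s$ norm at most $\ve_0$ gives a global solution which is bounded with all its derivatives.
\end{enumerate}
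\end{corollary}

\begin{remark}
The corollary answers the question of Hou and Yin: the assumption $\curl u_0\equiv0$ can be dropped from the theorem of \cite{HWY} for $\lambda=1$ exactly when $\mu>1$. At the single value $\mu=1$, the negative statement for a fixed profile requires one fixed $C^k$ norm to stay bounded as $\ve\to0$. In the curl-free case the proof in \cite{HWY} does give such a bound.
\end{remark}

\begin{remark}
Theorems \ref{thm3} and \ref{thm4} do not decide between blowup in finite time and growth in infinite time. We have not proved finite-time blowup for a fixed profile of small amplitude when $\mu\le1$, nor for data small in $H^s$ when $\mu=1$.
\end{remark}

We now describe the proofs. The vorticity decays like $t^{-\mu}$, which is integrable for $\mu>1$. Sound waves gain a factor $t^{-\mu/2}$ from the damping, and by Strichartz estimates the remaining factor is almost in $L^2_tL^\infty_x$. So their amplitude is also integrable for $\mu>1$, and Theorem \ref{thm1} follows. The use of Strichartz estimates for the acoustic part is familiar from the low Mach number limit \cite{DG}. For the linear damped wave equation see \cite{Wirth}.

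Theorem \ref{thm2} uses data of Knapp type, which disperse slowly, and a moment argument in the tradition of \cite{Sid,Ram,LS}.

For Theorems \ref{thm3} and \ref{thm4} we show that a global solution with bounded derivatives behaves like an incompressible flow in the time $\int t^{-\mu}dt$, which is unbounded for $\mu\le1$. We then apply two mechanisms known from incompressible flow. The first is the monotonicity of the vertical moment of anti-parallel vortex rings \cite{CJ,GMT}. The second is the exponential contraction at the front of Hill's vortex. The stability of Hill's vortex is due to Choi \cite{Choi}, its description by Riesz rearrangement in $\R^5$ appears in \cite{AW}, and exponential gradient growth at its front is proved in \cite{Exp}. The work here is to carry these mechanisms over to the compressible damped system for all time.

\medskip
Our notation and normalizations are as follows.
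\begin{itemize}
\item After rescaling, $\bar\rho=1$ and $p=\rho^\gamma/\gamma$. We write $t$ for $1+t$. Thus \emph{the data are given at $t=1$ and the damping coefficient is $\mu/t$}.
\item $n=\rho-1$, $\omega=\curl u$, and $D_t=\p_t+u\cdot\na$.
\item $\|\cdot\|$ is the norm of $L^2(\R^3)$, $\|\cdot\|_q$ that of $L^q$, and $\|\cdot\|_{C^k}$ the supremum of the spatial derivatives of order at most $k$.
\item $Q=\na\Delta^{-1}\dv$ and $P=I-Q$.
\item $a\ls b$ means $a\le Cb$.
\end{itemize}

\section{Global existence for small data in case \boldmath$\mu>1$}

Put $\kappa=(\gamma-1)/2$, $\theta=(\rho^\kappa-1)/\kappa$ and $U=(\theta,u)$. Then \eqref{euler} becomes the symmetric hyperbolic system
\begin{equation}\label{sym}
\left\{\enspace
\begin{aligned}
&\p_t\theta+\dv u=-u\cdot\na\theta-\kappa\theta\dv u,\\
&\p_tu+\na\theta+\frac\mu t\,u=-u\cdot\na u-\kappa\theta\na\theta .
\end{aligned}\right.
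\end{equation}
Denote its right-hand side by $\mathcal N$. The Moser product and commutator inequalities give
\begin{gather}
\frac d{dt}\|\na^jU\|^2+\frac{2\mu}t\|\na^ju\|^2\le C_j\|\na U\|_\infty\|\na^jU\|^2,\label{energy}\\
\|\mathcal N\|_{H^j}\le C_j\|U\|_\infty\|\na U\|_{H^j}\label{moser}
\end{gather}
for $j\ge0$. Data in $H^j$, $j\ge3$, have a unique local solution, which continues as long as $\int\|\na U\|_\infty dt$ is finite \cite{Majda}. Perturbations enter the state at rest with speed one: $U(t,x)=0$ if the distance from $x$ to $\operatorname{supp}U(1)$ exceeds $t-1$. This is the local energy argument of \cite{Sid,STW}, in which the damping has the favorable sign.

Let $S(t,s)$ be the solution operator of \eqref{sym} with $\mathcal N$ replaced by zero. The acoustic part $U_a=(\theta,Qu)$ satisfies
\begin{equation}\label{duhamel}
U_a(t)=S(t,s)U_a(s)+\int_s^tS(t,s')\mathcal N_a(s')\,ds',
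\end{equation}
where $\mathcal N_a$ is obtained by applying $Q$ to the vector part of $\mathcal N$.

\begin{lemma}\label{lem:lin}
Let $\mu>0$, $\frac12<\nu<1$ and $s,L\ge1$. If the vector part of $f$ is curl-free, then
\begin{equation}\label{lin1}
\int_s^{s+L}\|S(t,s)f\|_\infty\,dt\ls L^\nu\|f\|_{H^2}.
\end{equation}
If also $\nu<\mu/2$, then
\begin{equation}\label{lin2}
\int_s^\infty\|S(t,s)f\|_{W^{1,\infty}}\,dt\ls s^\nu\|f\|_{H^3}.
\end{equation}
The constants depend only on $\mu$ and $\nu$.
\end{lemma}

\begin{proof}
Suppose first that $f$ has frequencies of size $N\in2^{\mathbb Z}$, and put $s_N=\max\{s,1/N\}$. The operator $S(t,s)$ is a contraction in $L^2$. So Bernstein's inequality gives
\begin{equation}\label{low}
\int_s^{s_N}\|S(t,s)f\|_\infty\,dt\ls N^{1/2}\|f\|.
\end{equation}

For $t\ge s_N$, let $w$ be a component of $(t/s_N)^{\mu/2}S(t,s)f$. Since $\na\dv=\Delta$ on curl-free fields,
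\[
\square w=\p_t^2w-\Delta w=\frac{\mu(\mu\mp2)}{4t^2}\,w,
\]
with the upper sign for the scalar component and the lower sign for the others. We have $\|\na_{t,x}w(s_N)\|\ls N\|f\|$, $\|w\|\ls N^{-1}\|\na w\|$, and $\int_{s_N}^\infty N^{-1}t^{-2}dt\le1$. The energy inequality and Gronwall's lemma therefore give
\[
\sup_{t\ge s_N}\|\na_{t,x}w\|+\int_{s_N}^\infty\|\square w\|\,dt\ls N\|f\|.
\]
Define $q_1,q_2$ by $1/q_1=1-\nu$ and $1/q_1+1/q_2=1/2$, so that $2<q_1<\infty$. The $L^{q_1}_tL^{q_2}_x$ Strichartz estimate for the wave equation \cite{GV}, followed by Bernstein's inequality, yields
\[
\|w\|_{L^{q_1}([s_N,\infty);L^\infty)}
\ls N^{\frac12-\frac1{q_1}}\big(\|\na_{t,x}w(s_N)\|+\|\square w\|_{L^1L^2}\big)
\ls N^{\frac12+\nu}\|f\|.
\]
By H\"older's inequality, for every interval $I\subset[s_N,\infty)$,
\[
\int_I\|S(t,s)f\|_\infty\,dt\ls\big\|(t/s_N)^{-\mu/2}\big\|_{L^{1/\nu}(I)}N^{\frac12+\nu}\|f\|.
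\]
The first factor on the right is at most $|I|^\nu$. If $\nu<\mu/2$, it is also $\ls s_N^\nu\le s^\nu+N^{-\nu}$.

With \eqref{low}, the left sides of \eqref{lin1} and \eqref{lin2} are thus bounded by constant multiples of
\[
\big(N^{\frac12}+L^\nu N^{\frac12+\nu}\big)\|f\|\qquad\text{and}\qquad
(1+N)\big(N^{\frac12}+s^\nu N^{\frac12+\nu}\big)\|f\|,
\]
respectively. Summation over the Littlewood--Paley pieces of a general $f$ proves the lemma.
\end{proof}

The solenoidal part is controlled by the vorticity. For $0<\eta\le1/2$,
\begin{equation}\label{sol}
\|Pu\|_\infty\ls\|\omega\|_{L^2\cap L^\infty},\qquad
\|\na Pu\|_\infty\le C_\eta\|\omega\|_{L^2\cap L^\infty}^{1-\eta}\|u\|_{H^4}^\eta .
\end{equation}
Indeed, $\|Pu\|_6\ls\|\omega\|$ and $\|\na Pu\|_q\le C_q\|\omega\|_q$ for $2\le q<\infty$. The first bound follows from $W^{1,6}\subset L^\infty$. The second follows from $\|g\|_\infty\ls\|g\|_q^{1-\eta}\|\na g\|_\infty^\eta$ with $\eta=3/(q+3)$.

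\begin{proof}[Proof of Theorem \ref{thm1}]
In this proof $\ve$ stands for $\|U(1)\|_{H^4}$. Fix $\nu$ with $\frac12<\nu<\min\{1,\mu/2\}$, and put $\Lambda(t)=\|U(t)\|_{W^{1,\infty}}$. Assume that the solution exists on $[1,T]$ and
\begin{equation}\label{boot}
\int_1^T\Lambda\,dt\le1.
\end{equation}
We show that the integral is in fact $O(\ve)$. By \eqref{energy},
\begin{equation}\label{Hj}
\|U(t)\|_{H^j}\le C_j\|U(1)\|_{H^j},\qquad 1\le t\le T.
\end{equation}

\emph{Step 1: decay of derivatives.} Put
\[
D_\theta=\sum_{j=1}^4\|\na^j\theta\|^2,\quad D_u=\sum_{j=1}^4\|\na^ju\|^2,\quad D=D_\theta+D_u,\quad
G=\sum_{j=0}^3\int\na^ju\cdot\na\na^j\theta\,dx.
\]
Then $|G|\ls\ve D^{1/2}$. From \eqref{sym}--\eqref{moser} and $\|\dv v\|\le\|\na v\|$ we obtain
\[
D'\le-\frac{2\mu}tD_u+C\Lambda D,\qquad G'\le D_u-D_\theta-\frac\mu tG+C\Lambda D .
\]
Let $\mathcal D=D+\mu G/t+C_1\ve^2/t^2$, with $C_1$ so large that $\mathcal D\ge D/2$. Since $2\nu<\mu$,
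\[
\mathcal D'+\frac{2\nu}t\mathcal D
\le-\frac{\mu-2\nu}tD+\frac{C\ve D^{1/2}}{t^2}+\frac{C\ve^2}{t^3}+C\Lambda D
\le\frac{C\ve^2}{t^3}+C\Lambda\mathcal D .
\]
As $\nu<1$, the function $t^{2\nu-3}$ is integrable. Gronwall's lemma and \eqref{boot} give
\begin{equation}\label{decay}
\|\na U(t)\|_{H^3}\ls\ve t^{-\nu}.
\end{equation}

\emph{Step 2: the solenoidal part.} The vorticity satisfies
\begin{equation}\label{vort}
D_t\omega+\frac\mu t\,\omega=\omega\cdot\na u-\omega\dv u .
\end{equation}
By \eqref{boot}, $\|\omega\|_{L^2\cap L^\infty}\ls\ve t^{-\mu}$. Choose $\eta$ in \eqref{sol} with $\mu(1-\eta)>1$. Then $\int_1^T\|Pu\|_{W^{1,\infty}}dt\ls\ve$.

\emph{Step 3: the acoustic part.} By \eqref{moser} and \eqref{decay}, $\|\mathcal N_a(s)\|_{H^3}\ls\ve s^{-\nu}\Lambda(s)$. Hence \eqref{duhamel} and \eqref{lin2} give
\[
\int_1^T\|U_a\|_{W^{1,\infty}}dt\ls\ve+\int_1^Ts^\nu\cdot\ve s^{-\nu}\Lambda(s)\,ds\ls\ve .
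\]

Thus $\int_1^T\Lambda\,dt\le C\ve\le1/2$ for small $\ve$, with $C$ independent of $T$. By continuity the solution is global and all these estimates hold on $[1,\infty)$. Since $\|\theta\|_\infty\ls\ve$, we have $\rho\ge1/2$, and the norms of $\theta$ and $n$ are comparable. The bounds on the higher norms are \eqref{Hj}, and time derivatives are bounded by means of the equations.
\end{proof}

\section{Blowup for small data in case \boldmath$0<\mu<1$}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $\sigma$ with $1<\sigma<2-\mu$. Fix $\chi\in C_0^\infty(-1,1)$ with $\chi\ge0$ and $\chi=1$ near $0$. For large $R$ take
\[
n(1,x)=R^{-\sigma}\chi(x_1)\chi(|x'|/R),\qquad u(1,x)=0,\qquad x'=(x_2,x_3).
\]
Then $\|n(1)\|_{H^s}\le C_sR^{1-\sigma}\to0$. Suppose that the solution exists on $[1,T]$ with $T=R^2$. We derive a contradiction for large $R$. All constants are independent of $R$.

\emph{Step 1: a differential inequality.} Put
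\[
F(t)=\int e^{x_1}n\,dx,\qquad \Phi(h)=\frac{(1+h)^\gamma-1-\gamma h}\gamma .
\]
The function $\Phi$ is convex and nonnegative, and $p(\rho)-p(1)=n+\Phi(n)$. Integration by parts in \eqref{euler} gives $F'=\int e^{x_1}\rho u_1\,dx$ and
\begin{equation}\label{F}
F''+\frac\mu tF'=F+\int e^{x_1}\big(\rho u_1^2+\Phi(n)\big)\,dx .
\end{equation}
By finite propagation speed, a point of $\operatorname{supp}n(t)$ with $x_1=t-l$ has $l\ge0$ and $|x'|\le R+\sqrt{2tl}$. For $t\le R^2$ the support therefore has $e^{x_1}dx$-measure at most $C_0R^2e^t$. Set $h=F/(C_0R^2e^t)$. Jensen's inequality, on a set which contains the support and has exactly this measure, turns \eqref{F} into
\begin{equation}\label{h}
h''+\Big(2+\frac\mu t\Big)h'+\frac\mu th\ge\Phi(h).
\end{equation}

\emph{Step 2: a linear lower bound.} Since $(t^\mu F')'\ge t^\mu F$, $F(1)>0$ and $F'(1)=0$, we have $F>0$ and $F'\ge0$. The function $w=t^{\mu/2}F$ satisfies $w''\ge(1-\frac1{4t^2})w$. So $y=w'/w\ge0$ satisfies
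\[
(1-y)'\le-(1-y)+\frac1{4t^2}\qquad\text{wherever }y<1.
\]
It follows that $y\ge1-Ct^{-2}$, that is, $h'/h\ge-\frac\mu{2t}-Ct^{-2}$. Since $h(1)\gtrsim R^{-\sigma}$, we obtain on $[T/2,T]$
\begin{equation}\label{h0}
h\ge h_0:=cR^{-\sigma-\mu},\qquad h'/h\ge-C/T.
\end{equation}
Note that $Th_0=cR^{2-\sigma-\mu}\to\infty$.

\emph{Step 3: blowup.} Let $b=\frac12\min\{1,\gamma-1\}$ and $\ell(h)=c_1h(1+h)^{b-1}$. Then $0<h\ell'(h)\le\ell(h)$. Since $\Phi(h)\gtrsim h^2(1+h)^{2b-1}$ for $h>0$, we can choose $c_1>0$ so small that $\Phi(h)/h\ge5\ell+2\ell^2$.

Put $\beta=h'/h$ and $q=\beta/\ell(h)$. For large $R$, \eqref{h0} gives $\mu/t\le\ell(h)$ and $q\ge-1$ on $[T/2,T]$. At any time in this interval at which $q\le1$, we have $|\frac d{dt}\ell(h)|\le\ell^2$, and \eqref{h} gives
\[
\beta'\ge\frac{\Phi(h)}h-\ell^2-4\ell\ge\ell+\ell^2 .
\]
Hence $q'\ge1$ at such times. Consequently $q\ge1$, that is, $h'\ge h\ell(h)$, on $[T/2+2,T]$. Thus
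\[
\frac T2-2\le\int_{h_0}^\infty\frac{dh}{h\,\ell(h)}\ls\frac1{h_0},
\]
which contradicts $Th_0\to\infty$.
\end{proof}

\section{Growth of rotational solutions in case \boldmath$0<\mu\le1$}

In this section $0<\mu\le1$. Except in the proof of Corollary \ref{cor}, the initial perturbation is smooth and supported in $\{|x|\le M\}$, the solution is global, and
\begin{equation}\label{tame}
\sup_{t\ge1}\|(n,u)(t)\|_{C^k}\le B
\end{equation}
for an integer $k\ge1$ to be chosen. Constants may depend on $B$ and $M$. We use the kinetic and potential energies
\[
K=\frac12\int\rho|u|^2dx,\qquad V=\int\frac{\rho^\gamma-1-\gamma n}{\gamma(\gamma-1)}\,dx,\qquad E=K+V,
\]
which satisfy $E'=-2\mu K/t$. We also use the field
\[
Y=-\na\Delta^{-1}n,\qquad\text{for which}\quad \dv Y=-n,\quad \p_tY=Q(\rho u).
\]
It describes the displacement of the fluid by sound waves.

\begin{lemma}\label{lem:E}
Under \eqref{tame}, $E(t)\to0$ as $t\to\infty$. There is $E_*=E_*(B,M,\mu,\gamma)>0$ such that, if $E(t_0)\le E_*$, then
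\[
\frac12\le\rho\le\frac32,\qquad E(t)\le CE(t_0)(t_0/t)^\mu\qquad\text{for }t\ge t_0 .
\]
\end{lemma}

\begin{proof}
Since $0<\rho\le B+1$, the quantities $V$, $\|n\|^2$ and $\int(p(\rho)-p(1))n\,dx$ are comparable, and $\|\rho u\|^2\ls K$. Since $n(t)$ is supported in $\{|x|\le M+t\}$,
\[
\|Y\|\ls\|n\|_{6/5}\ls t\|n\|.
\]
Splitting into low and high frequencies gives
\begin{equation}\label{small}
\|n\|_\infty+\|\na Y\|_\infty\ls\|n\|^{2/5}\|\na n\|_\infty^{3/5}\ls E^{1/5}.
\end{equation}
Let $G=\int\rho u\cdot Y\,dx=\frac12\frac d{dt}\|Y\|^2$. Then $|G|\ls t\sqrt{KV}$, and the momentum equation gives
\begin{equation}\label{G}
G'=\|Q(\rho u)\|^2+\int\rho u\otimes u:\na Y\,dx-\int\big(p(\rho)-p(1)\big)n\,dx-\frac\mu tG .
\end{equation}
It follows that $(G/t)'\le(CK-cV)/t$, where $G/t$ is bounded. As $\int_1^\infty K\,dt/t<\infty$, we obtain $\int_1^\infty E\,dt/t<\infty$. Since $E$ is nonincreasing, $E\to0$.

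Now let $E(t_0)$ be small and $t\ge t_0$. By \eqref{small}, $|n|\le1/2$, and \eqref{G} becomes
\[
G'\le2K-2V-\frac\mu tG+CE^{6/5}.
\]
Put
\[
\mathcal E=E+\frac\mu{2t}G+\frac\mu{4t^2}\|Y\|^2 .
\]
We have $\frac\mu{2t}|G|\le\frac34K+\frac\mu{4t^2}\|Y\|^2$, so $E/4\le\mathcal E\ls E$. Furthermore,
\[
\mathcal E'\le-\frac\mu tE-\frac{\mu^2}{2t^2}G-\frac\mu{2t^3}\|Y\|^2+\frac CtE^{6/5}
\le-\frac\mu t\mathcal E+\frac Ct\mathcal E^{6/5}.
\]
For small $E(t_0)$ this gives first $\mathcal E(t)\le\mathcal E(t_0)(t_0/t)^{\mu/2}$. Then $\mathcal E^{1/5}/t$ is integrable, and Gronwall's lemma gives the stated rate.
\end{proof}

From now on the flow is axisymmetric without swirl. This symmetry persists by uniqueness, as does the reflection symmetry. We write $\omega=\zeta\,(-x_2,x_1,0)$. The function $\zeta=\omega_\vartheta/r=\omega_2/x_1$ is smooth, and $\|\zeta\|_{C^j}\ls\|\omega\|_{C^{j+1}}$.

Every axisymmetric $\zeta\in C_0^\infty$ arises from a compactly supported velocity of this type. Indeed, outside a ball the Biot--Savart field $w$ of $\zeta\,(-x_2,x_1,0)$ is the gradient of an axisymmetric function $\varphi$. We take $w-\na(\chi\varphi)$, where $\chi$ is radial, vanishes near that ball, and equals $1$ near infinity. If $\zeta$ is odd in $z$, this velocity has the reflection symmetry. In particular, data as in Theorem \ref{thm3} exist.

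We treat two settings together.
\begin{enumerate}
\item[(a)] $\mu<1$ and the solution is fixed. We absorb $\ve$ into the data and set $\ve=1$. We take $t_0$ with $E(t_0)\le E_*$. Constants may depend on the solution.
\item[(b)] $\mu=1$, the data are $(n,u)=(0,\ve u_0)$ with $\ve$ so small that $E(1)\le E_*$, and $t_0=1$. Constants may depend on $u_0$ and $B$, but not on $\ve$.
\end{enumerate}
In both settings, Lemma \ref{lem:E} gives
\begin{equation}\label{L2}
\|(n,u)(t)\|\ls\ve t^{-\mu/2},\qquad t\ge t_0 .
\end{equation}
Define
\[
f=\frac{t^\mu\zeta}\ve,\qquad \xi=\frac f\rho .
\]
By \eqref{vort} and the continuity equation, $D_t\xi=0$. Hence $\|\xi\|_\infty$ and $\|f\|_1$ are constant, and
\begin{equation}\label{transport}
\frac d{dt}\int gf\,dx=\int(D_tg)f\,dx
\end{equation}
for smooth $g(t,x)$. Fix $\eta=\min\{\mu,1-\mu\}/200$ in (a) and $\eta=1/200$ in (b). The integer $k$ in \eqref{tame} is taken large, depending only on $\eta$.

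\begin{lemma}\label{lem:red}
Let $\Theta(t)=\|U(t)\|_\infty\|U(t)\|_{H^3}$. For $t,T\ge t_0$,
\begin{gather}
\|U(t)\|_{H^3}+\|Y(t)\|_{C^2}\ls\ve^{1/2}t^{-\mu/2+\eta},\qquad
\int_T^{2T}\Theta\,dt\ls\ve\,T^{1-\frac{11}{10}\mu},\label{Theta}\\
\|Qu-\p_tY\|_{C^1}+\|u\|_\infty\|Y\|_{C^2}\ls\Theta .\label{Qu}
\end{gather}
In particular, uniformly in $x$,
\begin{equation}\label{split}
u=Pu+D_tY+O(\Theta),\qquad \na u=\na Pu+D_t\na Y+O(\Theta).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{tame} and the size of the support, $\|U\|_{H^k}\ls t^{3/2}$. Interpolation with \eqref{L2} gives the bound on $\|U\|_{H^3}$ when $k$ is large. Also $\|Y\|_{C^2}\ls\|\na Y\|_{H^3}\ls\|n\|_{H^3}$. Since $Qu-\p_tY=-Q(nu)$ and $\|nu\|_{H^3}\ls\Theta$, we obtain \eqref{Qu} and \eqref{split}. It remains to estimate $\int\Theta\,dt$.

We have
\[
2\pi\iint|\omega_\vartheta|\,dr\,dz=\ve t^{-\mu}\|f\|_1\ls\ve t^{-\mu}.
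\]
On the plane $x_2=0$, interpolate between this $L^1$ bound and the $C^{k-1}$ bound for $\omega$. For large $k$ this gives $\|\omega\|_\infty\ls\ve^{1/2}t^{-3\mu/4}$. The support of $\omega$ moves with the fluid, so it has constant mass and hence bounded volume. By \eqref{sol},
\begin{equation}\label{Pu}
\|Pu\|_\infty\ls\ve^{1/2}t^{-3\mu/4}.
\end{equation}

Next let $s\ge t_0$ and $L=s^{\mu/3}$. The $H^3$ bound gives $\int_s^{s+L}\|U\|_\infty dt\ls1$. By \eqref{duhamel}, \eqref{moser} and \eqref{lin1} with $\nu=2/3$,
\[
\int_s^{s+L}\|U_a\|_\infty dt
\ls L^{2/3}\Big(1+\int_s^{s+L}\|U\|_\infty dt\Big)\sup_{[s,s+L]}\|U\|_{H^3}
\ls L\,\ve^{1/2}s^{-\frac\mu2-\frac\mu9+\eta}.
\]
Cover $[T,2T]$ by consecutive intervals of this kind and add \eqref{Pu}. This gives
\[
\int_T^{2T}\|U\|_\infty dt\ls\ve^{1/2}T^{1-\frac\mu2-\frac\mu9+\eta}.
\]
Multiply by the $H^3$ bound and use $2\eta\le\frac\mu9-\frac\mu{10}$.
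\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that the solution is global and satisfies \eqref{tame}. We are in setting (a). The plane $z=0$ is invariant under the flow, so $zf\le0$ for all $t$. Hence
\[
Z(t)=\int(x_3-Y_3)f\,dx
\]
is bounded above. Put $w=Pu$ and $h=w_r/r=w_1/x_1$. By \eqref{transport} and \eqref{split},
\[
Z'=\int w_zf\,dx+O(\Theta).
\]
The field $w$ is divergence-free, has vorticity $\omega$, and is $O(|x|^{-2})$ at infinity for fixed $t$. Integrating by parts with $\p_zw_z=-\p_rw_r-w_r/r$, we find
\begin{equation}\label{mono}
\int w_zf\,dx=2\pi t^\mu\iint w_z(\p_zw_r-\p_rw_z)\,dr\,dz
=t^\mu\Big(\|h\|^2+\pi\int_\R w_z^2\big|_{r=0}\,dz\Big).
\end{equation}

We now bound $\|h\|$ from below. For $t\ge t_0$, the norm $\|f\|_\infty$ lies between two positive constants, and $\|f\|_{C^{k-2}}\ls t^\mu$. By interpolation, $\|\na f\|_\infty\ls t^\eta$ for large $k$. Around a maximum point of $|f|$ we therefore have $|f|\ge c$ on a vertical cylinder of radius $ct^{-\eta}$ and height $c/\|\p_3f\|_\infty$. Since $\|f\|_1$ is constant, $\|\p_3f\|_\infty\gtrsim t^{-2\eta}$.

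The first component of $\Delta w=-\curl\omega$ reads $\p_3\zeta=\Delta h+2x_1^{-1}\p_1h$, and $h$ is even in $x_1$. Therefore
\[
\|h\|_{C^2}\gtrsim\|\p_3\zeta\|_\infty\gtrsim t^{-\mu-2\eta}.
\]
On the other hand, $\|h\|+\|h\|_{C^{k-3}}\ls\|u\|_{H^k}\ls t^{3/2}$. Interpolation gives
\[
\|h\|_{C^2}\ls\|h\|^{1-\sigma}t^{3\sigma/2},\qquad \sigma=\frac7{2k-3}.
\]
Hence $\|h\|\gtrsim t^{-\mu-3\eta}$ for large $k$.

From \eqref{mono} and \eqref{Theta} we now obtain
\[
Z(2T)-Z(T)\ge cT^{1-\mu-6\eta}-CT^{1-\mu-\mu/10}.
\]
Since $6\eta<\min\{1-\mu,\mu/10\}$, the right side tends to infinity with $T$. This contradicts the upper bound on $Z$.
\end{proof}

For $\mu=1$ the last argument gives no contradiction, and we need exponential stretching in the time $\log t$. We use the following case of a theorem of Frank and Lieb \cite[Theorem 4]{FL}. Put
\[
\mathcal I[g]=\iint_{\R^5\times\R^5}\frac{g(X)g(X')}{|X-X'|^3}\,dX\,dX'.
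\]
If $0\le g\le1$, $0<\|g\|_{L^1(\R^5)}<\infty$, and $\mathbb B\subset\R^5$ is a ball of volume $\|g\|_{L^1}$, then
\begin{equation}\label{FL}
\mathcal I[1_{\mathbb B}]-\mathcal I[g]\ge c\,\|g\|_{L^1}^{-3/5}\inf_{a\in\R^5}\|g-1_{\mathbb B+a}\|_{L^1}^2
\end{equation}
with an absolute constant $c>0$.

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $\delta>0$ be small. Take a smooth radial function $\xi_0$ with $0\le\xi_0\le1$, $\xi_0=1$ for $|x|\le1-\delta$, $\xi_0=0$ for $|x|\ge1+\delta$, and $\p_3\xi_0(e_3)\ne0$. Let $u_0\in C_0^\infty$ be axisymmetric without swirl, with $\curl u_0=\xi_0\,(-x_2,x_1,0)$.

Assume that the solution is global and satisfies \eqref{tame}. We are in setting (b), and $\xi(1)=\xi_0$. By \eqref{Theta},
\begin{equation}\label{b}
0\le f\le1+C\ve^{1/2},\qquad \|Y\|_{C^2}\ls\ve^{1/2},\qquad \int_1^\infty\Theta\,dt\ls\ve .
\end{equation}
Below, $o(1)$ denotes quantities which become as small as we please, uniformly in $t$, if we choose first $\delta$ small, independently of $B$, and then $\ve$ small.

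Regard $f(t,r,z)$ also as a function $\tilde f$ on $\R^5=\R^4\times\R$, with $r$ the radial variable in $\R^4$. Let $\phi=(8\pi^2|X|^3)^{-1}*\tilde f$, so that $(\p_r^2+\frac3r\p_r+\p_z^2)\phi=-f$. The field $v=tPu/\ve$ has vorticity $\Omega=rfe_\vartheta$. Hence $v=\curl(r\phi e_\vartheta)$, that is,
\begin{equation}\label{v}
v_r=-r\p_z\phi,\qquad v_z=2\phi+r\p_r\phi .
\end{equation}
Moreover,
\[
\int_{\R^5}\tilde f=\pi\int r^2f\,dx,\qquad
\frac{\mathcal I[\tilde f]}{8\pi^2}=\pi\int r^2f\phi\,dx=\pi\|v\|^2 .
\]

\emph{Step 1: these two quantities are almost conserved.} Since $u$ has compact support,
\[
\int r^2f\,dx=\frac t\ve\int(x\times\omega)_3\,dx=\frac{2t}\ve\int\rho u_3\,dx-\frac{2t}\ve\int nu_3\,dx .
\]
The first term on the right is constant by the momentum equation. The second is $O(\ve)$ by \eqref{L2}. So $\int\tilde f$ changes by $O(\ve)$. In particular, $\|\Omega\|\ls1$ and $\|v\|\ls1$.

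The equation for $u$ gives $\p_tv=-P(\Omega\times u)$, whence $\|\p_tv\|\ls\|u\|_\infty$. Also $\Omega\times v=\dv\mathcal T$ with $\mathcal T=v\otimes v-\frac12|v|^2\mathrm I_3$. Since $Pu$ is parallel to $v$,
\[
\frac12\frac d{dt}\|v\|^2=\int Qu\cdot(\Omega\times v)\,dx=-\int\na Qu:\mathcal T\,dx .
\]
By \eqref{Qu},
\[
\frac d{dt}\Big(\frac12\|v\|^2+\int\na Y:\mathcal T\,dx\Big)
=\int\na Y:\p_t\mathcal T\,dx-\int\na(Qu-\p_tY):\mathcal T\,dx=O(\Theta).
\]
By \eqref{b}, $\mathcal I[\tilde f]$ changes by $O(\ve^{1/2})$.

\emph{Step 2: the vortex stays close to Hill's vortex.} Let $\mathbb B$ be the unit ball of $\R^5$. By Step 1, $\int\tilde f=|\mathbb B|+o(1)$ and $\mathcal I[\tilde f]=\mathcal I[1_{\mathbb B}]+o(1)$ for all $t$. Apply \eqref{FL} to $\tilde f/(1+C\ve^{1/2})$. It shows that $\tilde f(t)$ is within $o(1)$, in $L^1(\R^5)$, of the indicator function of a unit ball.

The reflection of this ball in the symmetry axis has the same property. So its center is within $o(1)$ of the axis, and
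\begin{equation}\label{close}
\|\tilde f(t)-1_{\mathbb B+a(t)e_5}\|_{L^1(\R^5)}=o(1)
\end{equation}
for some $a(t)\in\R$ with $a(1)=o(1)$. The map $t\mapsto\tilde f(t)$ is continuous in $L^1$. By linear interpolation between sufficiently close times we may take $a$ continuous.

Since $0\le f\le2$, \eqref{close} implies
\begin{equation}\label{close2}
\|\phi-\phi_*(\cdot-ae_5)\|_{C^1(\R^5)}=o(1),\qquad
\int_{|x-ae_3|\le8}\big|f-1_{\{|x-ae_3|<1\}}\big|\,dx=o(1).
\end{equation}
Here $\phi_*$ is the potential of $\mathbb B$:
\[
\phi_*=\frac16-\frac{|X|^2}{10}\quad\text{for }|X|\le1,\qquad
\phi_*=\frac1{15|X|^3}\quad\text{for }|X|\ge1 .
\]
Let $v_*$ be the field obtained from $\phi_*$ by \eqref{v}. In the unit ball of $\R^3$ we have $v_{*,z}=\frac13-\frac15(|x|^2+r^2)$, with mean value $\frac2{15}$. On the axis, $v_{*,z}=W(z):=2\phi_*(ze_5)$, and
\begin{equation}\label{W}
W(1)=\frac2{15},\qquad W'\le-\frac1{15}\quad\text{on }\Big[\frac12,\frac32\Big].
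\end{equation}

\emph{Step 3: a trapped particle.} Let $x(t)$ be the particle path with $x(1)=e_3$. It stays on the axis. Put $d(t)=x_3(t)-a(t)$, so that $d(1)=1+o(1)$. We claim that $|d-1|<1/2$ for all $t$.

Fix $g\in C_0^\infty(\{|x|<6\})$ with $g(x)=x_3$ for $|x|\le4$, and define
\[
y(t)=-\frac3{4\pi}\int g\big(x-Y(t,x)-x(t)+Y(t,x(t))\big)f(t,x)\,dx .
\]
As long as $|d-1|\le1/2$, \eqref{b} and \eqref{close2} give $y=d+o(1)$. Moreover, by \eqref{transport}, \eqref{split}, \eqref{v} and \eqref{close2},
\begin{align*}
y'&=-\frac3{4\pi}\,\frac\ve t\int\na g(\cdots)\cdot\big(v(t,x)-v(t,x(t))\big)f\,dx+O(\Theta)\\
&=\frac\ve t\big(W(d)-W(1)+o(1)\big)+O(\Theta).
\end{align*}

Suppose that $|d-1|$ first equals $1/2$ at a time $t_2$, and that $d(t_2)=3/2$. Let $t_1<t_2$ be the last earlier time with $d(t_1)=5/4$. On $[t_1,t_2]$, \eqref{W} gives $y'\le C\Theta$. Hence $y(t_2)-y(t_1)\ls\ve$ by \eqref{b}. But $y(t_2)-y(t_1)=\frac14+o(1)$, a contradiction. The case $d(t_2)=1/2$ is excluded in the same way, and the claim follows.

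\emph{Step 4: growth.} Let $J(t)>0$ be the derivative at $e_3$ of the flow map restricted to the axis. Then $(\log J)'=\p_3u_3(t,x(t))$. By \eqref{v}, \eqref{close2}, \eqref{W} and Step 3,
\[
\p_3v_3(t,x(t))=W'(d)+o(1)\le-\frac1{20}.
\]
So \eqref{split} gives
\[
\frac d{dt}\big(\log J-\p_3Y_3(t,x(t))\big)\le-\frac\ve{20t}+C\Theta,
\]
and $J\ls t^{-\ve/20}$ by \eqref{b}. Since $\xi$ is transported by the flow,
\begin{equation}\label{growth}
|\p_3\xi(t,x(t))|=\frac{|\p_3\xi_0(e_3)|}{J(t)}\gtrsim t^{\ve/20}.
\end{equation}
If $\|(n,u)\|_{C^j}$ were bounded in time, then $\xi=t\zeta/(\ve\rho)$ would satisfy $\|\xi\|_{C^{j-2}}\le C_{j,\ve}\,t$. Since $\|\xi\|_\infty\le1$, interpolation would give $\|\na\xi\|_\infty\le C_{j,\ve}\,t^{1/(j-2)}$. For $j>2+20/\ve$ this contradicts \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{thm1} shows that (i) implies (ii) and (iii). For $\mu<1$, both (ii) and (iii) fail by Theorem \ref{thm3}. For $\mu=1$, (ii) fails by Theorem \ref{thm4}.

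Suppose finally that $\mu=1$ and that (iii) holds with $s$ and $\ve_0$. Take $u_0$ and $k$ from Theorem \ref{thm4}, with $\operatorname{supp}u_0\subset\{|x|\le M\}$. By (iii), the data $(0,\ve u_0)$ with small $\ve$ give global solutions with all derivatives bounded. By Theorem \ref{thm4}, for each $i\ge1$ there are therefore $\ve_i\le2^{-i}\ve_0/\|u_0\|_{H^s}$ and a time $T_i$ at which the solution with data $(0,\ve_iu_0)$ has $C^k$ norm greater than $i$.

Choose points $x^i$ with $|x^i-x^l|>2(M+T_i+T_l)$ for $i\ne l$, and take the data
\[
n=0,\qquad u=\sum_i\ve_iu_0(\cdot-x^i).
\]
They lie in $H^\infty$ and have $H^s$ norm at most $\ve_0$, so the solution is global by (iii). By finite propagation speed, it is at rest near the sphere $|x-x^i|=M+T_i$ up to time $T_i$. By uniqueness, it agrees inside that sphere with the translate of the $i$-th solution. Its $C^k$ norm is thus unbounded, contrary to (iii).
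\end{proof}

\end{document}
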